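\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\vg}{\vec{\boldsymbol\gamma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The dimension of random Sierpinski sponges]{A short proof of the variational principle for random statistically self-affine Sierpinski sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Feng determined the Hausdorff dimension of the random Sierpinski sponges $K\subset\R^k$ produced by fractal percolation. They proved that it is the largest dimension of a Mandelbrot measure on $K$, that the maximising measure is unique, and that the maximum is given by a weighted pressure function. We give a short proof of these results, which involves only first moments and the law of large numbers. The dimension of a Mandelbrot measure is obtained by splitting a ball according to the generation at which its points separate from its centre. The upper bound for $\dim_H K$ follows from a Lagrange equation averaged over the scales. The argument also yields the Ledrappier--Young type formula of Barral and Feng for every non-degenerate Mandelbrot measure, without their moment assumption.
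\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hausdorff dimension of fractal percolation on an $(m_1,\ldots,m_k)$-adic grid of $[0,1]^k$, where $m_1\ge\cdots\ge m_k\ge2$. One cuts the cube into $m_1\times\cdots\times m_k$ equal boxes, keeps a random collection $A$ of them, and repeats the operation independently in each box that was kept. The limit set $K$ is a random statistically self-affine Sierpinski sponge. Its dimension is known, and our aim is to simplify the proof.

Let us first review the earlier results. When $A$ is deterministic, $\dim_HK$ was found by Bedford \cite{Bed} and McMullen \cite{McM} for $k=2$, and by Kenyon and Peres \cite{KePe} for all $k$; it is the dimension of a Bernoulli measure on $K$. The random planar case is due to Gatzouras and Lalley \cite{GL}. If $N_b$ is the number of boxes of $A$ in the row $b$, their formula reads
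\[
\dim_HK=\frac1{\log m_2}\min\Big\{\log\sum_b(\E N_b)^\theta:\ \frac{\log m_2}{\log m_1}\le\theta\le1\Big\}
\]
almost surely on $\{K\ne\emptyset\}$. Barral and Feng \cite{BF} settled the random case in every dimension by means of a variational principle over Mandelbrot measures. Their proof has three parts. They compute the dimension of a Mandelbrot measure by differentiating its $L^q$-spectrum at $1$, which rests on the moment estimates of \cite{BFproj} for projected measures. They maximise this dimension using the weighted thermodynamic formalism, Ky Fan's min-max theorem on a simplex, and a discussion of cases. Finally they cover $K$ by sorting words according to their digit frequencies in several blocks.

Two later works are close to ours. Barral and Jin \cite[Theorem 2.19]{BJ} used size biasing to remove the moment assumption from the dimension formula for measures on carpets, for cascades with i.i.d.\ weights and in the regime where the projection is absolutely continuous with respect to its expectation. Barral and Brunet \cite{BB} treated a much larger class of sponges, and their results include the variational principle of \cite{BF}. They rely on $L^q$ estimates for inhomogeneous cascades and on coverings by localised digit frequencies.

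Our proof is organised around one family of sets. For a ball $B$ of radius $e^{-n}$, consider the intersection of $B$ with a cylinder of generation $tn$, where $t$ is a real parameter. We call such a set a cell. Around a point which is typical for a Mandelbrot measure $\mu$, the conditional expectation of the mass of a cell, given the first $tn$ generations, is an explicit product. By the law of large numbers it is about $e^{-ng(t)}$, where $g$ is convex and piecewise affine. The three parts of the proof then become the following.
\begin{enumerate}
\item Splitting $B$ according to the generation at which its points leave its centre gives $\dim(\mu)=\min_tg(t)$. No prior information on the projections of $\mu$ is needed, and all the regimes, including the critical ones, are treated together.
\item For the relevant measures, $g(t)=G(t,p)$ is a strictly concave function of a probability vector $p$. A perturbation argument provides a saddle point $(t_0,p^*)$. The pressure functions of \cite{BF} are consecutive pieces of the convex function $\max_pG(\cdot,p)$.
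\item The Lagrange equation for $p^*$ shows that every point lies in infinitely many cells whose probability of meeting $K$ is at most $e^{n(G(t_0,p^*)+\eps)}$ times their Bernoulli measure. Summing over these cells gives the upper bound, with no counting of words.
\end{enumerate}

Several ingredients are borrowed. The probability measure used in (1) is Peyri\`ere's \cite{KP}, and the splitting is the spine decomposition, which was applied to the total mass of a cascade in \cite{WW,Ly,BJ}. An intermediate generation already appears in the coverings of \cite{BF}, and a minimum over such generations appears in the dimension formulas of \cite{BB}. The use of a min-max argument in (2), and the inequalities of Lemma~\ref{jensen}, come from \cite{BF}. Part (3) adapts the method of \cite{McM,KePe}. An obstacle to applying that method to the optimal Mandelbrot measure is described in \cite[Section 4.4]{BF}; we apply it to the expectation of this measure instead.

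Apart from textbook facts, the only result we use without proof is the classical non-degeneracy criterion \eqref{nondeg}. We do not revisit the further results of \cite{BF} on box dimensions, projections of $K$ and conditional measures. The next section gives the setting and the precise statements.

\section{Statements on symbolic spaces, and transfer to the Euclidean case}

\subsection{The symbolic random sponge}
Let $k\ge2$, let $\A_1,\ldots,\A_k$ be finite alphabets, and let $\pi_i:\A_i\to\A_{i+1}$ be surjections. Set $\Pi_{i,j}=\pi_{j-1}\circ\cdots\circ\pi_i$ (the identity if $j=i$) and $\Pi_i=\Pi_{1,i}$. These maps act on sequences letter by letter, and on measures and probability vectors by push-forward. Let $(X_i,T_i)$ be the one-sided full shift over $\A_i$, and write $T=T_1$. \emph{Sequences are indexed from $0$}, so that the prefix of length $m$ of $x$ is $x_{|m}=x_0\cdots x_{m-1}$. The cylinder of a word $u$ is denoted by $[u]$, and $|x\wedge y|$ is the length of the longest common prefix of $x$ and $y$.

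Fix $\vg=(\gamma_1,\ldots,\gamma_k)$ with positive entries; the case where some of $\gamma_2,\ldots,\gamma_k$ vanish is dealt with in Section~\ref{vanish}. Put $\Gamma_0=0$, $\Gamma_i=\gamma_1+\cdots+\gamma_i$ and $\Gamma=\Gamma_k$. The space $X_1$ carries the ultrametric
\begin{equation}\label{metric}
d_{\vg}(x,y)=\max_{1\le i\le k}e^{-|\Pi_ix\wedge\Pi_iy|/\Gamma_i}.
\end{equation}

Let $A$ be a random subset of $\A_1$ with $\E(\#A)>1$, and set $\alpha_a=\PP(a\in A)$. After discarding letters, and replacing each $\A_i$ by the image of what remains, we may assume that every $\alpha_a$ is positive. Given independent copies $A(u)$ of $A$, indexed by the finite words over $\A_1$, the random sponge is
\[
K=\{x\in X_1:\ x_m\in A(x_{|m})\text{ for all }m\ge0\}.
\]

\subsection{Mandelbrot measures and their dimension}
Let $W=(W_a)_{a\in\A_1}$ be a non-negative random vector, defined jointly with $A$, such that $W_a=0$ for $a\notin A$ and $\E\sum_aW_a=1$. Let $(A(u),W(u))$ be independent copies of $(A,W)$. For finite words $u,v$ set
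\[
Q^u(v)=\prod_{m<|v|}W_{v_m}(uv_{|m}),\qquad Y(u)=\lim_{n\to\infty}\sum_{|v|=n}Q^u(v),\qquad \mu^u([v])=Q^u(v)Y(uv).
\]
The limit is that of a non-negative martingale, and the last formula defines a measure $\mu^u$ on $X_1$. We omit $u$ when it is the empty word. The \emph{Mandelbrot measure} $\mu$ is carried by $K$, each $\mu^u$ has the law of $\mu$, and $\mu(uE)=Q(u)\mu^u(E)$ for every Borel set $E$. Let
\[
D(W)=-\sum_{a\in\A_1}\E(W_a\log W_a)\in[-\infty,\infty).
\]

If $W$ takes its values in the canonical basis of $\R^{\A_1}$, then $D(W)=0$ and $\mu$ is a Dirac mass. Outside this trivial case, the theorem of Kahane--Peyri\`ere and Biggins \cite{KP,Big} (see \cite{Ly} for this generality) states that
\begin{equation}\label{nondeg}
\PP(\mu\ne0)>0\iff\E Y=1\iff D(W)>0.
\end{equation}
We call $\mu$ non-degenerate if $\PP(\mu\neq0)>0$.

The entropy of a probability vector $q$ is denoted by $H(q)$. A non-zero finite measure $\rho$ on $X_i$, of total mass $\|\rho\|$, has entropy dimension
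\[
\dim_e(\rho)=\lim_{n\to\infty}\frac{-1}{n\|\rho\|}\sum_{|u|=n}\rho([u])\log\rho([u])
\]
if this limit exists. A measure $\rho$ on a metric space is exact dimensional if $\log\rho(B(x,r))/\log r$ tends $\rho$-almost everywhere to a constant $\dim(\rho)$ as $r\to0$.

\begin{thm}[Dimension of $\mu$]\label{thmmu}
Let $\mu$ be a non-degenerate Mandelbrot measure and let $p=\E W$. Almost surely on $\{\mu\neq0\}$, one has $\dim_e(\mu)=D(W)$ and
\[
\dim_e(\Pi_i\mu)=\min\big(D(W),H(\Pi_ip)\big)\qquad(1\le i\le k),
\]
and $\mu$ is exact dimensional in $(X_1,d_{\vg})$, with
\[
\dim(\mu)=\dim_e^{\vg}(\mu):=\sum_{i=1}^k\gamma_i\dim_e(\Pi_i\mu).
\]
\end{thm}

This is \cite[Theorems 2.1 and 2.2]{BF}, where it is assumed in addition that $W$ has a finite moment of some order larger than $1$. From now on $\dim_e^{\vg}(\mu)$ denotes the deterministic value given by the theorem.

\subsection{The Hausdorff dimension of $K$}
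For $2\le i\le k$ and $b\in\A_i$ let $N_b^{(i)}=\#\{a\in A:\Pi_ia=b\}$.\footnote{In \cite{BF} the condition $a\in A$ is written $[a]\cap K\ne\emptyset$, but it is used with the present meaning, as in the identity $\sum_b\E N_b^{(i)}=\E(\#A)$.} The weighted pressure functions are
\[
P_i(\theta)=\sup_\eta\Big\{\theta\Gamma_i\sum_{b\in\A_i}\eta([b])\log\E N^{(i)}_b+\Gamma_ih_\eta(T_i)+\sum_{j>i}\gamma_jh_{\Pi_{i,j}\eta}(T_j)\Big\},\qquad\theta\in\R,
\]
where $\eta$ runs over the $T_i$-invariant probability measures. Among invariant measures with a given one-letter marginal, the Bernoulli measure is the only one of maximal entropy, and its images under the $\Pi_{i,j}$ are again Bernoulli. Hence
\begin{equation}\label{Pi}
P_i(\theta)=\max_q\Big\{\theta\Gamma_i\sum_{b\in\A_i}q(b)\log\E N^{(i)}_b+\Gamma_iH(q)+\sum_{j>i}\gamma_jH(\Pi_{i,j}q)\Big\},
\end{equation}
where $q$ runs over the probability vectors on $\A_i$. By strict concavity there is a unique maximiser $q^{i,\theta}$, which is therefore continuous in $\theta$. The associated Bernoulli measure is the equilibrium state of $P_i$ at $\theta$. As a maximum of affine functions, $P_i$ is convex. It is also $C^1$, since its difference quotient between two points lies between the slopes of the affine functions which are maximal at these points.

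Set $\widetilde\theta_i=\Gamma_{i-1}/\Gamma_i$ and
\[
i_0=\min\{2\le i\le k:\ P_i'(1)\ge0\},\qquad \theta_0=\min\{\theta\in[\widetilde\theta_{i_0},1]:\ P_{i_0}'(\theta)\ge0\}.
\]
If $P_i'(1)<0$ for all $i$, set $(i_0,\theta_0)=(k,1)$; this is the case labelled $i_0=k+1$ in \cite{BF}. The following is \cite[Theorem 2.3]{BF}.

\begin{thm}[Dimension of $K$]\label{thmK}
Almost surely on $\{K\ne\emptyset\}$,
\begin{align*}
\dim_HK&=\max\{\dim_e^{\vg}(\mu):\ \mu\text{ a non-degenerate Mandelbrot measure on }K\}\\
&=P_{i_0}(\theta_0)=\min\{P_i(\theta):\ 2\le i\le k,\ \widetilde\theta_i\le\theta\le1\}.
\end{align*}
The maximum is attained only by the measure $\mu^*$ with weights
\begin{equation}\label{Wstar}
W^*_a=\mathbf 1_{\{a\in A\}}\,\frac{q^{i_0,\theta_0}(b)}{\E N_b^{(i_0)}},\qquad b=\Pi_{i_0}a,
\end{equation}
and $\mu^*\ne0$ almost surely on $\{K\neq\emptyset\}$.
\end{thm}

\subsection{Euclidean sponges}
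Given integers $m_1\ge\cdots\ge m_k\ge2$, take $\A_i=\prod_{j\ge i}\{0,\ldots,m_j-1\}$, let $\pi_i$ forget the first coordinate, and let $\Gamma_i=1/\log m_i$. Let $\chi:X_1\to[0,1]^k$ read the $j$th coordinates of the letters as the digits of an expansion in base $m_j$. The Euclidean sponge is $\chi(K)$, and its Mandelbrot measures are the $\chi\mu$. Both theorems carry over to them, for the following standard reason.

A ball $B\subset X_1$ of radius $e^{-n}$ prescribes the first $\lceil\Gamma_jn\rceil$ digits of the $j$th coordinate. So $\chi(B)$ lies in a box with sides in $[e^{-n}/m_1,e^{-n}]$, and distinct balls give boxes with disjoint interiors. Use the maximum norm, and call two balls neighbours if their boxes are at distance at most $e^{-n}$. A ball has at most $L$ neighbours, with $L$ independent of $n$. Thus $\chi$ is Lipschitz, and the preimage of a set of diameter at most $e^{-n}$ is covered by $L$ balls of radius $e^{-n}$. Hence $\chi$ preserves Hausdorff dimension. Moreover, for a finite measure $\rho$ on $X_1$, the ratio $\chi\rho(B(\chi x,e^{-n}))/\rho(B(x,e^{-n}))$ is at least $1$, and summing over pairs of neighbours shows that its $\rho$-integral is at most $L\|\rho\|$. By the Borel--Cantelli lemma it is $\rho$-almost everywhere at most $n^2$ for large $n$. So $\chi$ also preserves local dimensions almost everywhere.

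\medskip
We prove Theorem~\ref{thmmu} in Section~\ref{secmu} and Theorem~\ref{thmK} in Section~\ref{secK}. Section~\ref{vanish} allows some $\gamma_i$ to vanish, which corresponds to equalities between the $m_i$.

\section{The local dimension of $\mu$. Proof of Theorem~\ref{thmmu}}\label{secmu}

The theorem is obvious for Dirac masses, so we assume that $D=D(W)>0$.

For $s\ge0$ let $\iota(s)=i$ if $\Gamma_{i-1}\le s<\Gamma_i$, and $\iota(s)=k+1$ if $s\ge\Gamma$. Let $\Pi_{k+1}$ be a constant map on $\A_1$. One has $d_{\vg}(x,y)\le e^{-n}$ if and only if $\Pi_ix_l=\Pi_iy_l$ whenever $l<\Gamma_in$. So the closed ball of radius $e^{-n}$ about $x$ is
\begin{equation}\label{ball}
B_n(x)=\{y\in X_1:\ \Pi_{\iota(l/n)}y_l=\Pi_{\iota(l/n)}x_l\text{ for all }l\ge0\}.
\end{equation}
For a probability vector $p$ on $\A_1$ and $a\in\A_1$ write
\[
p_i(a)=(\Pi_ip)(\Pi_ia),\qquad H_i(p)=H(\Pi_ip)=-\sum_{a\in\A_1}p(a)\log p_i(a).
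\]
Then $p=p_1\le\cdots\le p_{k+1}=1$ and $H_1\ge\cdots\ge H_{k+1}=0$. With $p=\E W$, define
\[
g_W(t)=tD+\int_t^\infty H_{\iota(s)}(p)\,\mathrm ds\qquad(t\ge0).
\]
The integrand is non-increasing, so $g_W$ is minimal where the integrand crosses the level $D$, and
\begin{equation}\label{ming}
\min_{t\ge0}g_W(t)=\int_0^\infty\min\big(D,H_{\iota(s)}(p)\big)\,\mathrm ds=\sum_{i=1}^k\gamma_i\min(D,H_i(p)).
\end{equation}
Jensen's inequality gives $D\le H_1(p)$, so the minimum is attained in $[\Gamma_1,\Gamma]$.

These definitions make sense for every non-zero $\vg$ with non-negative entries, if \eqref{ball} is taken as the definition of $B_n(x)$. We prove the next statement in this generality.

\begin{pro}\label{local}
Almost surely, for $\mu$-almost every $x$,
\[
\lim_{n\to\infty}-\frac1n\log\mu(B_n(x))=\min_{t\ge0}g_W(t).
\]
\end{pro}

Let us deduce Theorem~\ref{thmmu}. By \eqref{ming}, the proposition shows that $\mu$ is exact dimensional with dimension $\sum_i\gamma_i\min(D,H_i(p))$. Now take for $\vg$ the $i$th vector of the canonical basis. Then $B_n(x)=\Pi_i^{-1}[\Pi_ix_{|n}]$ and the limit is $\min(D,H_i(p))$. With $\bar\mu=\mu/\|\mu\|$, the non-negative function $-\frac1n\log\bar\mu(B_n(\cdot))$ exceeds $\log\#\A_i+s$ on a set of $\bar\mu$-measure at most $e^{-ns}$. These functions are thus uniformly integrable, and integrating gives $\dim_e(\Pi_i\mu)=\min(D,H_i(p))$. For $i=1$ this equals $D$.

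\begin{proof}[Proof of Proposition~\ref{local}]
Write $g=g_W$ and $\delta=\min g$. Since $\E Y=1$, the measure $\nu=\E\mu$ is the Bernoulli measure associated with $p$. We work under Peyri\`ere's probability $\QQ(\mathrm d\omega,\mathrm dx)=\PP(\mathrm d\omega)\mu_\omega(\mathrm dx)$, and have to prove that the convergence holds $\QQ$-almost surely.

For fixed $n\ge1$ and $m\ge0$, the \emph{cells} $C_{n,m}(x)=[x_{|m}]\cap B_n(x)$ form a finite partition of $X_1$. Set
\[
v_{n,m}(x)=\nu(T^mB_n(x))=\prod_{l\ge m}p_{\iota(l/n)}(x_l),\qquad M_{n,m}(x)=Q(x_{|m})\,v_{n,m}(x).
\]
On each cell $C$ the function $M_{n,m}$ takes a single value $M_{n,m}(C)$, and $\E M_{n,m}(C)=\nu(C)$.

\smallskip
\emph{Step 1: the law of large numbers.} For non-negative measurable functions $\varphi_m$, summing over the values $u$ of $x_{|n}$ and using $\mu([u])=Q(u)Y(u)$ gives
\[
\E_\QQ\Big(\varphi_n(Y(x_{|n}))\prod_{m<n}\varphi_m(W(x_{|m}),x_m)\Big)=\E\big(Y\varphi_n(Y)\big)\prod_{m<n}\E\sum_aW_a\varphi_m(W,a).
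\]
So under $\QQ$ the pairs $(W(x_{|m}),x_m)$ are i.i.d., and the law of $Y(x_{|n})$ does not depend on $n$. The variables $\log W_{x_m}(x_{|m})$ and $\log p_i(x_m)$ have means $-D$ and $-H_i(p)$. The variable $S_m=\max_aW_a(x_{|m})$ satisfies
\[
\E_\QQ\log^+S_m\le\#\A_1\sum_a\E(W_a\log^+W_a)<\infty,
\]
because $D$ is finite. Hence, $\QQ$-almost surely,
\[
\log Q(x_{|m})=-mD+o(m),\qquad\sum_{l<m}\log p_i(x_l)=-mH_i(p)+o(m),\qquad\log^+S_m=o(m).
\]
Now $\log v_{n,m}(x)$ is a sum of at most $k$ increments of the middle sums, between indices not exceeding $\lceil\Gamma n\rceil$. So it equals $-n\int_{m/n}^\infty H_{\iota(s)}(p)\,\mathrm ds+o(n)$, uniformly in $m$. Therefore, $\QQ$-almost surely,
\begin{equation}\label{lln}
M_{n,m}(x)=e^{-ng(m/n)+o(n+m)}\qquad\text{as }n+m\to\infty.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for the mass.} Let $g(t)=\delta$ and $m=\lceil tn\rceil$. Summing over the cells,
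\[
\E_\QQ\frac{M_{n,m}(x)}{\mu(C_{n,m}(x))}\le\sum_C\E M_{n,m}(C)=1.
\]
By the Borel--Cantelli lemma and \eqref{lln}, $\QQ$-almost surely, for large $n$,
\[
\mu(B_n(x))\ge\mu(C_{n,m}(x))\ge n^{-2}M_{n,m}(x)=e^{-n\delta+o(n)}.
\]

\smallskip
\emph{Step 3: an upper bound for the mass.} By Step 1, $\mu([x_{|m}])=Q(x_{|m})Y(x_{|m})$ tends to $0$ in $\QQ$-probability, so $\mu(\{x\})=0$ holds $\QQ$-almost surely. Every other point of $B_n(x)$ begins with $x_{|m}a$ for some $m\ge0$ and $a\ne x_m$. Thus
\begin{equation}\label{spine}
\mu(B_n(x))\le\sum_{m\ge0}\sum_{a\ne x_m}Q(x_{|m}a)\,\mu^{x_{|m}a}(T^{m+1}B_n(x))\le\sum_{m\ge0}M_{n,m}(x)\,S_m\,R_{n,m}(x),
\end{equation}
where
\[
R_{n,m}(x)=\frac1{v_{n,m}(x)}\sum_{a\ne x_m}\mu^{x_{|m}a}(T^{m+1}B_n(x)).
\]

To bound $\E_\QQ R_{n,m}$, consider the words $u$ of a fixed length larger than $\max(m,\Gamma n)$ for which $\nu([u])>0$. On $[u]$, the variable $R_{n,m}(x)$ does not depend on $x$. It is a function of the $W(w)$ such that $w$ begins with $u_{|m}a$ for some $a\ne u_m$. On the other hand, $\mu([u])$ is a function of the $W(w)$ such that $w$ is a prefix or an extension of $u$. The two variables are therefore independent under $\PP$. Summing over $u$, and using $\E\mu^w=\nu$, we get
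\[
\E_\QQ R_{n,m}=\int\E(R_{n,m}(x))\,\nu(\mathrm dx)\le\#\A_1\int\frac{v_{n,m+1}}{v_{n,m}}\,\mathrm d\nu\le\#\A_1\int\frac{\nu(\mathrm dx)}{p(x_m)}\le(\#\A_1)^2.
\]
Hence $\sum_{n,m}(n+m)^{-3}R_{n,m}$ has finite expectation, and $R_{n,m}=O((n+m)^3)$ holds $\QQ$-almost surely.

Let $0<\eps<D$. Since $g$ has slope $D$ on $[\Gamma,\infty)$, we have $g(t)\ge\delta+D(t-\Gamma)^+$ for all $t\ge0$. By \eqref{lln} and \eqref{spine}, $\QQ$-almost surely, for large $n$,
\[
\mu(B_n(x))\le\sum_{m\ge0}e^{-ng(m/n)+\eps(n+m)}\le e^{-n\delta+\eps(1+\Gamma)n}\sum_{m\ge0}e^{-(D-\eps)(m-\Gamma n)^+}.
\]
The last sum is $O(n)$. Letting $\eps\to0$ ends the proof.
\end{proof}

\section{The dimension of $K$. Proof of Theorem~\ref{thmK}}\label{secK}

We first reduce the choice of $W$ to that of a probability vector, and then solve the resulting finite dimensional problem. The two bounds for $\dim_HK$ follow.

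\subsection{Two entropy inequalities}
For a probability vector $p$ on $\A_1$ set
\[
W^p_a=\mathbf 1_{\{a\in A\}}\frac{p(a)}{\alpha_a},\qquad\Delta(p)=D(W^p)=\sum_{a\in\A_1}p(a)\log\frac{\alpha_a}{p(a)}.
\]

\begin{lem}\label{jensen}
\textup{(i)} If $\E W=p$, then $D(W)\le\Delta(p)$, with equality if and only if $W=W^p$ almost surely.

\textup{(ii)} If $\Pi_ip=q$, then $\Delta(p)\le H(q)+\sum_bq(b)\log\E N_b^{(i)}$, with equality if and only if $p(a)/\alpha_a=q(b)/\E N_b^{(i)}$ whenever $\Pi_ia=b$.
\end{lem}

\begin{proof}
Use Jensen's inequality for the strictly concave function $-z\log z$. For (i), apply it to $W_a$ conditioned on $a\in A$, which has mean $p(a)/\alpha_a$. For (ii), apply it on each fibre $\Pi_i^{-1}(b)$ to the numbers $p(a)/\alpha_a$ with the weights $\alpha_a/\E N_b^{(i)}$; their mean is $q(b)/\E N_b^{(i)}$.
\end{proof}

\subsection{The optimal Mandelbrot measure}
For $t\in J=[\Gamma_1,\Gamma]$ define
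\[
G(t,p)=t\Delta(p)+\int_t^\Gamma H_{\iota(s)}(p)\,\mathrm ds,\qquad P(t)=\max_pG(t,p).
\]
Thus $G(t,p)=g_{W^p}(t)$ when $\Delta(p)>0$. The function $G$ is continuous, convex in $t$, and strictly concave in $p$. So $P$ is continuous and convex, and the maximum is attained at a unique vector $p^t$, which depends continuously on $t$.

If $t=\theta\Gamma_i$ with $\widetilde\theta_i\le\theta\le1$, then
\[
G(t,p)=t\Delta(p)+(\Gamma_i-t)H_i(p)+\sum_{j>i}\gamma_jH_j(p).
\]
Maximise first over the $p$ with a given image $q=\Pi_ip$, using Lemma~\ref{jensen}(ii). The result is the expression in \eqref{Pi}. Hence
\begin{equation}\label{pieces}
P(\theta\Gamma_i)=P_i(\theta)\qquad(2\le i\le k,\ \widetilde\theta_i\le\theta\le1).
\end{equation}
Set $t_0=\theta_0\Gamma_{i_0}$ and $p^*=p^{t_0}$. The equality case of Lemma~\ref{jensen}(ii) shows that $W^{p^*}$ is the vector $W^*$ of \eqref{Wstar}.

\begin{pro}\label{optim}
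One has $P(t_0)=\min_JP>0$. The measure $\mu^*$ is non-degenerate, with $\dim_e^{\vg}(\mu^*)=P(t_0)$. Every other non-degenerate Mandelbrot measure has $\dim_e^{\vg}(\mu)<P(t_0)$.
\end{pro}

\begin{proof}
By \eqref{pieces} and the definition of $(i_0,\theta_0)$, the function $P$ decreases on $[\Gamma_1,t_0]$. If $t_0<\Gamma$, one of its one-sided derivatives at $t_0$ is non-negative, so by convexity it is non-decreasing on $[t_0,\Gamma]$. Thus $P(t_0)=\min_JP$. The choice $p(a)=\alpha_a/\E(\#A)$ gives $P(t_0)\ge t_0\log\E(\#A)>0$.

Next we show that $(t_0,p^*)$ is a saddle point, by the classical perturbation argument for strictly concave games. Let $t\in J$, $0<\lambda<1$ and $s=(1-\lambda)t_0+\lambda t$. Then
\[
P(t_0)\le G(s,p^s)\le(1-\lambda)G(t_0,p^s)+\lambda G(t,p^s)\le(1-\lambda)P(t_0)+\lambda G(t,p^s).
\]
So $G(t,p^s)\ge P(t_0)$, and letting $\lambda\to0$ yields
\[
\min_{t\in J}G(t,p^*)=G(t_0,p^*)=P(t_0).
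\]
In particular $\Gamma\Delta(p^*)=G(\Gamma,p^*)>0$, so $\mu^*$ is non-degenerate. Theorem~\ref{thmmu} and \eqref{ming} now give $\dim_e^{\vg}(\mu^*)=P(t_0)$.

Dirac masses have dimension $0$. For any $W$ with $D(W)>0$, and $p=\E W$, Lemma~\ref{jensen}(i) gives
\[
\dim_e^{\vg}(\mu)\le g_W(t_0)\le G(t_0,p)\le P(t_0).
\]
Equality throughout forces $p=p^*$ and $D(W)=\Delta(p)$, that is, $W=W^*$ almost surely.
\end{proof}

In view of \eqref{pieces}, it remains to prove that $\mu^*\neq0$ and $\dim_HK=P(t_0)$ almost surely on $\{K\ne\emptyset\}$. We use the Lagrange equation of the problem.

\begin{lem}\label{lagrange}
For every $a\in\A_1$ one has $p^*(a)>0$ and
\begin{equation}\label{EL}
t_0\log\frac{\alpha_a}{p^*(a)}-\int_{t_0}^\Gamma\log p^*_{\iota(s)}(a)\,\mathrm ds=P(t_0).
\end{equation}
\end{lem}

\begin{proof}
If $p^*(a)=0$, replace $p^*$ by $(1-\eps)p^*+\eps\mathbf 1_{\{a\}}$. Then $\Delta$ increases by $\eps\log(1/\eps)+O(\eps)$, while each $H_i$, being concave, decreases by at most $O(\eps)$. For small $\eps$ this contradicts maximality. So $p^*$ is an interior point of the simplex.

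Let $\Phi(a)$ be the left-hand side of \eqref{EL}. At $p^*$, the partial derivative of $G(t_0,\cdot)$ with respect to $p(a)$ is $\Phi(a)-\Gamma$. Hence $\Phi$ is constant, and its value is $\sum_ap^*(a)\Phi(a)=G(t_0,p^*)=P(t_0)$.
\end{proof}

\subsection{The lower bound for $\dim_HK$}
The total mass of $\mu^*$ satisfies $Y=\sum_{a\in A}W_a^*Y(a)$, and the coefficients are positive by Lemma~\ref{lagrange}. So $z=\PP(\mu^*=0)$ solves $z=\E(z^{\#A})$. Since $z<1$, it is the extinction probability $\PP(K=\emptyset)$ of the underlying Galton--Watson process. As $K=\emptyset$ implies $\mu^*=0$, these two events agree almost surely. By Theorem~\ref{thmmu}, Proposition~\ref{optim} and the mass distribution principle, $\dim_HK\ge\dim(\mu^*)=P(t_0)$ almost surely on $\{K\neq\emptyset\}$.

\subsection{The upper bound for $\dim_HK$}
We need the following form of a lemma of Kenyon and Peres \cite[Lemma 4.1]{KePe}. It is proved at the end of the section.

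\begin{lem}\label{average}
Let $f_a$, $a\in\A_1$, be step functions on $[0,\infty)$ which vanish on $[\Gamma,\infty)$ and all have the same integral $c$. Then, for every $x\in X_1$,
\[
\liminf_{n\to\infty}\frac1n\sum_{m\ge0}f_{x_m}(m/n)\le c.
\]
\end{lem}

By \eqref{EL}, the lemma applies with $c=P(t_0)$ to
\[
f_a(s)=\begin{cases}\log(\alpha_a/p^*(a))&\text{if }s<t_0,\\ -\log p^*_{\iota(s)}(a)&\text{if }s\ge t_0.\end{cases}
\]
Let $\nu$ be the Bernoulli measure associated with $p^*$, and let $\mathcal C_n$ be the partition of $X_1$ into the cells $C_{n,\lceil t_0n\rceil}(x)$. The cell $C\in\mathcal C_n$ containing $x$ has diameter at most $e^{-n}$, and
\[
\nu(C)=\prod_{m<t_0n}p^*(x_m)\prod_{m\ge t_0n}p^*_{\iota(m/n)}(x_m).
\]
It can meet $K$ only if $x_m\in A(x_{|m})$ for all $m<t_0n$. Consequently
\begin{equation}\label{hit}
\PP(C\cap K\ne\emptyset)\le\prod_{m<t_0n}\alpha_{x_m}=\nu(C)\exp\sum_{m\ge0}f_{x_m}(m/n).
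\end{equation}

Fix $\eps>0$ and consider the deterministic families
\[
\mathcal G_n=\big\{C\in\mathcal C_n:\ \PP(C\cap K\ne\emptyset)\le e^{n(c+\eps)}\nu(C)\big\}.
\]
By \eqref{hit} and Lemma~\ref{average}, every point of $X_1$ lies in a cell of $\mathcal G_n$ for infinitely many $n$. Let $Z_n$ be the number of cells of $\mathcal G_n$ which meet $K$. Since $\nu$ is a probability measure, $\E Z_n\le e^{n(c+\eps)}$. Hence, almost surely,
\[
\sum_{n\ge1}Z_n\,e^{-n(c+2\eps)}<\infty.
\]
For each $N$, the cells counted by the $Z_n$ with $n\ge N$ cover $K$. The tails of the series tend to $0$, so $\mathcal H^{c+2\eps}(K)=0$. Letting $\eps\to0$ along a sequence gives $\dim_HK\le P(t_0)$ almost surely. This proves Theorem~\ref{thmK}.

\begin{proof}[Proof of Lemma~\ref{average}]
The term $m=0$ plays no role. For real $r>0$ let $F(r)=\sum_{m\ge1}f_{x_m}(m/r)$. The substitution $s=m/r$ in each term gives, as $R\to\infty$,
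\[
\int_0^R\frac{F(r)}{r}\,\frac{\mathrm dr}r=\sum_{1\le m\le\Gamma R}\frac1m\int_{m/R}^\infty f_{x_m}(s)\,\mathrm ds=\sum_{1\le m\le\Gamma R}\frac{c+O(m/R)}m=c\log R+O(1).
\]
Therefore $\liminf_{r\to\infty}F(r)/r\le c$. It remains to note that $F(r)-F(\lfloor r\rfloor)$ is bounded for $r\ge1$. Indeed, the $m$th terms of these two sums can differ only if $s\lfloor r\rfloor\le m\le sr$ for one of the finitely many discontinuity points $s$ of the $f_a$.
\end{proof}

\section{The case when some $\gamma_i$ vanish}\label{vanish}

Suppose only that $\gamma_1>0$ and $\gamma_2,\ldots,\gamma_k\ge0$. Section~\ref{secmu} already covers this situation. If $\gamma_i=0$, the $i$th term in \eqref{metric} is at most the preceding one. Deleting the level $i$ then changes neither the metric, nor $\dim_e^{\vg}$, nor the $P_j$ and $\widetilde\theta_j$ with $j\ne i$. So Theorem~\ref{thmK} holds with $i$ restricted to $I=\{i\ge2:\gamma_i>0\}$ and with $k$ replaced by $\max I$, provided that $I\neq\emptyset$.

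If $I=\emptyset$, then $J=\{\gamma_1\}$, and Section~\ref{secK} applies with $t_0=\gamma_1$ and $W^*=W^{p^*}$. Here $p^*(a)=\alpha_a/\E(\#A)$, and the dimension is $\gamma_1\log\E(\#A)$.

\end{document}
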